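\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\def\zed{{\mathbb Z}}
\def\be{{\boldsymbol e}}
\def\bp{{\boldsymbol p}}
\def\bt{{\boldsymbol t}}
\def\bx{{\boldsymbol x}}
\def\bwy{{\boldsymbol y}}
\def\bo{{\boldsymbol 0}}

\begin{document}

\title[Points of small height outside of a union of sublattices]
{Points of Small Height Outside of a Union of Sublattices: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11H06; Secondary 11D04}
\keywords{lattices, height, Siegel's Lemma, pigeonhole principle}

\begin{abstract}
Let $\Omega \subseteq \zed^N$ be a lattice of rank $J$. A theorem of
Fukshansky bounds the least height of a point of $\Omega$ lying outside of
$M$ given sublattices of smaller rank. We give a short proof of this theorem,
with a slightly better bound, using only Cramer's rule and the pigeonhole
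principle. We also show that one additional step replaces the constant
$(3/2)^{J-1}J^J$ of the theorem by $3J^2$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\Omega \subseteq \zed^N$ be a lattice of rank $J$. Finitely many
sublattices of smaller rank cannot cover $\Omega$. How far from the origin
must one go to meet a point that they all miss?
\smallskip

The {\it height} of a point $\bx \in \zed^N$ is $H(\bx) = \max_i |x_i|$. The
height $H(\Lambda)$ of a lattice $\Lambda \subseteq \zed^N$ of rank $r \geq 1$
is the largest absolute value of an $r \times r$ minor of an $N \times r$
basis matrix of $\Lambda$; all bases give the same value. In these terms the
question reads as follows.

\begin{prob} \label{problem}
Given sublattices $\Lambda_1,\dots,\Lambda_M$ of $\Omega$ of rank less than
$J$, bound the least height of a point of
$\Omega \setminus \bigcup_{i=1}^M \Lambda_i$ in terms of $J$, $M$, and the
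heights of the lattices.
\end{prob}

This variant of Siegel's Lemma was posed and solved by Fukshansky
\cite{fuk:integral}. Our purpose is to give a simpler proof of his result, in
the following form.

\begin{thm} \label{main}
Let $\Omega \subseteq \zed^N$ be a lattice of rank $J \geq 1$, and let
$\Lambda_1,\dots,\Lambda_M$ be non-zero sublattices of $\Omega$ of rank less
than $J$. Then some point $\bx \in \Omega \setminus \bigcup_{i=1}^M \Lambda_i$
satisfies
\begin{equation}
\label{main:bound}
H(\bx) \leq \left( \frac{3}{2} \right)^{J-1} J^J
\left\{ \sum_{i=1}^M \frac{1}{H(\Lambda_i)} + \sqrt{M} \right\} H(\Omega).
\end{equation}
\end{thm}

Theorem 1.1 of \cite{fuk:integral} is this statement with an extra summand
$J H(\Omega)$ on the right of (\ref{main:bound}). The sublattices are called
{\it proper} there, which means of smaller rank, as Problem 3 and the proof in
that paper specify. The condition cannot be dropped, since $\zed^2$ is the
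union of its three sublattices of index $2$.
\smallskip

The theorem was carried over to number fields in \cite{fuk:number}, and was
generalized and improved in the adelic setting by Gaudron \cite{gaudron} and by
Gaudron and R\'emond \cite{gaudron:remond}. Short proofs are known for some
neighboring statements. Henk and Thiel \cite{henk:thiel} deduce from counting
theorems of van der Corput and of Betke, Henk, and Wills a bound involving the
first minimum of each $\Lambda_i$ instead of its height. It does not contain
(\ref{main:bound}): if $\Omega = \zed^3$ and $\Lambda_i$ is spanned by
$(1,0,0)$ and $(0,1,M+i)$, their bound has order $M$, while (\ref{main:bound})
has order $\sqrt{M}$. The recent elementary argument of Mande, Morris, and
Mukherjee \cite{mande}, which like ours uses Cramer's rule, also gives a bound
linear in $M$.
\smallskip

The proof in \cite{fuk:integral} rests on two sections of lattice point
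estimates. Points in a box are first counted by induction for a triangular
basis. The upper bound for $\Lambda_i$ is then obtained by completing it to
full rank with auxiliary primes, analyzing the Hermite normal form of the
result, and letting the primes tend to infinity. The lower bound for $\Omega$
goes through Brill--Gordan duality. We need none of these steps. The height of
a lattice is the index of one of its coordinate projections, and both estimates
come from looking at cosets. For $\Omega$, some coset holds at least its share
of a cube. For $\Lambda_i$, a set of its points has many disjoint translates
inside a slightly larger cube, and so must be small.
\smallskip

We keep two ideas from \cite{fuk:integral}: the comparison of the number of
points of $\Omega$ with the numbers of points of the $\Lambda_i$, and
inequality (\ref{cramer}) below, which occurs in the proof of Theorem 4.3
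there. Subtracting points from the same pigeonhole goes back to Thue
\cite{thue} and Siegel \cite{siegel}. Disjoint translates are a familiar device
in the study of growth in groups. The closest use known to us is that of
Gorokhovsky, Matte Bon, and Tamuz \cite[Section 3.3]{neumann}, who bound the
part of a ball lying in a coset of infinite index; our Lemma \ref{translates}
is a finite index version of their argument.
\smallskip

Section 2 contains this lemma and section 3 the proof of Theorem \ref{main}.
Section 4, which is not needed for that proof, shows that the dependence on $J$
can be made polynomial.
\bigskip

It remains to fix some notation. We write $[R]$ for the integer part of $R$,
and $\be_1,\be_2,\dots$ for the standard basis vectors. Given a lattice
$\Lambda \subseteq \zed^N$ of rank $r \geq 1$ with basis matrix $X$, choose $r$
rows of $X$ forming a matrix $X'$ with $|\det X'| = H(\Lambda)$, and let
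$\pi_{\Lambda} : \zed^N \to \zed^r$ be the projection onto the corresponding
coordinates. Since $\pi_{\Lambda}(X\bt) = X'\bt$, the map $\pi_{\Lambda}$ is
injective on $\Lambda$, and
\begin{equation}
\label{index}
\left| \zed^r / \pi_{\Lambda}(\Lambda) \right| = |\det X'| = H(\Lambda).
\end{equation}
\bigskip

\section{Lattice points and disjoint translates}

In this section we bound the size of a subset of a lattice in terms of its
diameter.

\begin{lem} \label{translates}
Let $\Lambda \subseteq \zed^N$ be a lattice of rank $r \geq 1$, and let
$m \geq 1$ and $k \geq 0$ be integers. If $A \subseteq \Lambda$ and
$H(\bx-\bwy) < m$ for all $\bx,\bwy \in A$, then
$$|A| \leq (m+k)^r \left( \frac{1}{H(\Lambda)} + \frac{1}{k+1} \right).$$
\end{lem}

\begin{proof}
After applying $\pi_{\Lambda}$ we may assume, by (\ref{index}), that $N=r$ and
that $G = \zed^r/\Lambda$ has order $H(\Lambda)$. Let $G_j$ be the image of
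$\{0,\dots,j\}^r$ in $G$. If $G_{j+1} = G_j$, then $G_j$ is closed under adding
the generators $\be_1,\dots,\be_r$ of the finite group $G$, and so $G_j = G$.
Thus the sets $G_j$ grow strictly until they fill $G$, and $\{0,\dots,k\}^r$
contains $\min\{H(\Lambda),k+1\}$ points $\bt$ in distinct cosets of $\Lambda$.

The corresponding translates $A+\bt$ are disjoint. Each coordinate is confined
to $m$ consecutive integers on $A$, hence to $m+k$ consecutive integers on the
union of the translates. Therefore
$|A| \min\{H(\Lambda),k+1\} \leq (m+k)^r$, and the lemma follows.
\end{proof}
\bigskip

\section{Points outside of a union of sublattices}

We now solve Problem \ref{problem} by producing a set of small points of
$\Omega$ which is too large for the $\Lambda_i$ to cover. From here on we
abbreviate
$$\pi = \pi_{\Omega}, \qquad D = H(\Omega), \qquad
\sigma = \sum_{i=1}^M \frac{1}{H(\Lambda_i)}.$$

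\begin{proof}[Proof of Theorem \ref{main}]
If $M=0$, take $\bx = \bo$. Otherwise $J \geq 2$. Let $R$ be the right hand
side of (\ref{main:bound}), and put $n = [R/J]+1$ and $m = Jn$, so that
$$J(n-1) \leq R < m.$$

Let $X$ be a basis matrix of $\Omega$. Each row of $X$ is a linear combination
of the $J$ rows of $X'$. By Cramer's rule each non-zero coefficient is, up to
sign, a $J \times J$ minor of $X$ divided by $D$, and so has absolute value at
most $1$. Hence
\begin{equation}
\label{cramer}
H(\bx) \leq J H(\pi(\bx)) \quad \text{for all } \bx \in \Omega.
\end{equation}

By (\ref{index}), some coset of $\pi(\Omega)$ meets $\{1,\dots,n\}^J$ in a set
$P$ of at least $n^J/D$ points. Fix $\bp \in P$. Then $P-\bp = \pi(S)$ for a
unique set $S \subseteq \Omega$, and by (\ref{cramer})
\begin{equation}
\label{set}
\bo \in S, \qquad |S| \geq \frac{n^J}{D}, \qquad
H(\bx-\bwy) \leq J(n-1) \ \text{ for all } \bx,\bwy \in S.
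\end{equation}
In particular, every point of $S$ has height at most $R$.

Suppose that the $\Lambda_i$ cover $S$. Apply Lemma \ref{translates} to each
$S \cap \Lambda_i$ with $k = [m/2]$. Since the ranks are at most $J-1$ and
$m > R \geq 2\sqrt{M}$, we obtain
$$\frac{m^J}{J^J D} \leq |S|
\leq \left( \frac{3m}{2} \right)^{J-1} \left( \sigma + \frac{2M}{m} \right)
\leq \left( \frac{3m}{2} \right)^{J-1} \left( \sigma + \sqrt{M} \right).$$
This says that $m \leq R$, a contradiction.
\end{proof}
\bigskip

\section{Dependence on the rank}

The factor $J^J$ is singled out in \cite{dakhno} as the price of Fukshansky's
bound. In our proof it appears only because we apply Lemma \ref{translates} to
subsets of $S$, whose diameter may be $J$ times that of $\pi(S)$. To work in
$\pi(S)$ instead, we need the analogue of (\ref{cramer}) for sublattices.

\begin{lem} \label{projection}
If $\Lambda \subset \Omega$ is a sublattice of rank $J-1 \geq 1$, then
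$H(\Lambda) \leq J H(\pi(\Lambda))$.
\end{lem}

\begin{proof}
Let $X$ be a basis matrix of $\Omega$ and put $W = X (X')^{-1}$, so that
$\bx = W \pi(\bx)$ for all $\bx \in \Omega$. The determinant of any $J$ rows of
$W$ has absolute value at most $1$, and $\be_1,\dots,\be_J$ are among the rows
of $W$. A minor of $W$ of order $J-1$ omitting column $s$ is, up to sign, the
determinant of the corresponding $J-1$ rows together with $\be_s$. It therefore
has absolute value at most $1$ as well.

If $Y$ is a $J \times (J-1)$ basis matrix of $\pi(\Lambda)$, then $WY$ is a
basis matrix of $\Lambda$. By the Cauchy--Binet formula, each maximal minor of
$WY$ is a sum of $J$ products of a minor of $W$ of order $J-1$ with a maximal
minor of $Y$. Its absolute value is thus at most $J H(\pi(\Lambda))$.
\end{proof}

\begin{thm} \label{polynomial}
In Theorem \ref{main}, the bound (\ref{main:bound}) may be replaced by
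\begin{equation}
\label{polynomial:bound}
H(\bx) \leq 3J^2 H(\Omega) \sum_{i=1}^M \frac{1}{H(\Lambda_i)}
+ \sqrt{3 J^3 M H(\Omega)}.
\end{equation}
\end{thm}

\begin{proof}
Again we may assume that $M \geq 1$ and $J \geq 2$. Put
$$a = 3JD\sigma, \qquad b = 3JDM, \qquad n = [a+\sqrt{b}\,]+1,$$
and construct $S$ as in section 3 with this $n$. By (\ref{set}), its points
have height at most $J(a+\sqrt{b})$, which is the right hand side of
(\ref{polynomial:bound}). We claim that for each $i$
\begin{equation}
\label{share}
|S \cap \Lambda_i| \leq 3J n^{J-1}
\left( \frac{1}{H(\Lambda_i)} + \frac{1}{n} \right).
\end{equation}
To see this, apply Lemma \ref{translates} with $m=n$ to the subset
$\pi(S \cap \Lambda_i)$ of the lattice $\pi(\Lambda_i)$. If $\Lambda_i$ has
rank $J-1$, take $k = [n/J]$; then (\ref{share}) follows from
$(1+1/J)^{J-1} < 3$ and Lemma \ref{projection}. If the rank is smaller, $k=0$
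gives $|S \cap \Lambda_i| \leq 2n^{J-2}$, which also implies (\ref{share}).

If the $\Lambda_i$ covered $S$, then summing (\ref{share}) and using
$|S| \geq n^J/D$ would give $n \leq a + b/n \leq a + \sqrt{b}$, contrary to the
choice of $n$.
\end{proof}

The right hand side of (\ref{polynomial:bound}) is at most
$3J^2 (\sigma + \sqrt{M}) H(\Omega)$, so it improves on (\ref{main:bound}) for
every $J \geq 3$. A term growing like the square root of $M$ times the
determinant of $\Omega$ is already present in Gaudron's bound
\cite[Theorem 6.1]{gaudron}, in the form quoted in the introduction of
\cite{henk:thiel}.
\bigskip

\end{document}
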